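# A commutator proof of the Sergeev–Veselov theorem on Dunkl operators at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev and Veselov showed that the Dunkl operator at infinity produces commuting operators, and that these specialise to commuting integrals of the deformed Calogero–Moser–Sutherland (CMS) systems. We give a short, self-contained proof. The commutator of the quantum Moser matrix with the position matrix is a scalar plus a matrix of rank one. The Lax equation follows from this by the Jacobi identity, and commutativity of the integrals follows by the Leibniz rule. With small changes the argument covers all four cases of the theorem: rational and trigonometric, of types A and BC. The commutativity theorems of Dunkl and Heckman are not used.

## 1. The theorem and its known proofs

We begin with rational type A, the case proved in detail in [SV15]. The other three cases are treated in §3.

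### Finitely many variables

Let $N=n+m$ and $k\in\mathbb C$, with $k\ne0$ if $m>0$. Put $w_i=1$ for $i\le n$ and $w_i=1/k$ for $i>n$. These weights satisfy

$$w_i^{-1}+kw_i=1+k. \tag{1}$$

Let $\partial_i=\partial/\partial x_i$, $e=(1,\dots,1)^T$ and $e^*=(w_1,\dots,w_N)$. The quantum Moser matrix $L$ and its partner $M$ are

$$L_{ii}=w_i^{-1}\partial_i,\qquad L_{ij}=\frac{kw_j}{x_i-x_j},\qquad M_{ij}=\frac{2kw_j}{(x_i-x_j)^2}\quad(i\ne j),\qquad M_{ii}=-\sum_{j\ne i}M_{ij}.$$

Set $I_r=e^*L^re$ and $H=I_2$. We write $A(f)$ for an operator $A$ applied to a function $f$.

A local branch of $\Psi=\prod_{i<j}(x_i-x_j)^{-kw_iw_j}$ satisfies $L(e\Psi)=0$. The matrix $\widetilde L=\Psi^{-1}L\Psi$ acts on columns of functions by

$$\widetilde L(F)_i=w_i^{-1}\partial_iF_i-\sum_{j\ne i}L_{ij}(F_i-F_j). \tag{2}$$

Thus the $(\widetilde L^re)_i$ are the recursively defined operators $\partial_i^{(r)}$ of [SV15], and $\widetilde I_r=\Psi^{-1}I_r\Psi=\sum_iw_i\partial_i^{(r)}$ is the operator called $\mathcal L^{(r)}_{n,m}$ there. (Section 3 of the 2013 preprint misprints $w_i$ as $w_i^{-1}$ in this sum.) In particular,

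$$\widetilde I_2=\sum_iw_i^{-1}\partial_i^2-\sum_{i<j}\frac{2kw_iw_j}{x_i-x_j}\,(w_i^{-1}\partial_i-w_j^{-1}\partial_j)$$

is the gauged deformed CMS Hamiltonian. For $m=0$ it is the usual one.

### Infinitely many variables

Let $\bar\Lambda=\mathbb C[p_0,p_1,\dots]$. Let $\partial:\bar\Lambda\to\bar\Lambda[x]$ be the derivation with $\partial p_l=lx^{l-1}$. The Dunkl operator at infinity $D$ and the operator $E$ act on $\bar\Lambda[x]$ by

$$D(x^lf)=x^l\,\partial f+\Big((1+k)lx^{l-1}-k\sum_{j=0}^{l-1}x^{l-1-j}p_j\Big)f,\qquad E(x^lf)=p_lf\qquad(f\in\bar\Lambda). \tag{3}$$

Put $\mathcal L^{(r)}=ED^r|_{\bar\Lambda}$. Let $\varphi=\varphi_{n,m}$ be the homomorphism on $\bar\Lambda$ with $\varphi(p_l)=\sum_iw_ix_i^l$.

**Theorem 1** (Sergeev–Veselov). *For all $n,m,k$ as above and all $r,s\ge1$:*

**(a)** *$[L,H]=[L,M]$, and $[I_r,I_s]=0$ as differential operators.*

**(b)** *$\varphi\circ\mathcal L^{(r)}=\widetilde I_r\circ\varphi$.*

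**(c)** *$\mathcal L^{(r)}$ is a differential operator on $\bar\Lambda$ of order at most $r$, and $[\mathcal L^{(r)},\mathcal L^{(s)}]=0$.*

**(d)** *$\mathcal L^{(2)}$ is the CMS operator at infinity. With $\eta_l=l\,\partial/\partial p_l$,*

$$\mathcal L^{(2)}=\sum_{j,l\ge1}p_{j+l-2}\eta_j\eta_l-k\sum_{j,l\ge0}p_jp_l\eta_{j+l+2}+(1+k)\sum_{l\ge2}(l-1)p_{l-2}\eta_l.$$

### Previous proofs

The commutativity in (a) was first proved in [SV04]. That proof establishes a Lax-type relation by a long calculation with sums over pairs of roots, and then uses principal symbols and formal adjoints.

The simplest proof of the whole theorem that I know is the one in [SV15], which is also followed in the later account [Ha]. Its input is the commutativity of the undeformed integrals. This comes from Dunkl's theorem in the rational cases [Du, He1], and from a separate theorem of Heckman in the trigonometric cases [He2]. Commutativity is lifted to infinity and then specialised to the deformed systems by a second intertwining calculation. The Lax equation is left there to a further direct calculation, with the remark that commutativity does not follow from the Lax approach.

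Other methods give related results. Feigin [Fe] treats special values of $k$ using Cherednik algebras. Berest and Chalykh [BC] prove integrability of a larger class of rational operators using shift operators. Chalykh [Ch] derives undeformed Lax pairs from commuting Dunkl operators. Nazarov and Sklyanin [NS] construct integrals at infinity in trigonometric type A using Jack functions.

### What is new

The theorem is not new; the contribution is the proof. It runs in the opposite direction to [SV15]: we prove (a) directly and deduce (c). There are three savings.

1. No integrability theorem is assumed. The undeformed case is simply $m=0$.
2. The Lax equation is obtained without any three-particle cancellation or functional equation. This is Step 3 below, the key step, and I know of no earlier source for it.
3. The same commutation relation also proves (b). It replaces both intertwining calculations of [SV15].

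Several ingredients are borrowed. In the undeformed case, relation (4) is the quantum form of the relation of Kazhdan, Kostant and Sternberg [KKS]; see [Ch]. Relations (5) and their use with total sums are standard in that case [UHW, CFS]. Writing integrals as iterated commutators is an idea of Berest [Be]. Showing that an operator vanishes because it commutes with the coordinates and kills one function is modelled on the proof of Dunkl's theorem in [Et]. The lowest-term argument in §3 is a standard one going back to Harish-Chandra. The large-$N$ argument in Step 6 is that of [SV15]. Everything we use is proved below.

## 2. Proof of Theorem 1

Put $X=\operatorname{diag}(x_1,\dots,x_N)$, $J=ee^*$ and $G=H-M$, where $H$ is regarded as a scalar matrix.

**Step 1. The basic relation.** The off-diagonal entries of $[L,X]$ are $L_{ij}(x_j-x_i)=-kw_j$, and the diagonal entries are $w_i^{-1}$. By (1),

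$$[L,X]=1+k-kJ. \tag{4}$$

**Step 2. Properties of $G$.** The first-order part of $H=e^*L^2e$ is $\sum_{i\ne j}w_iL_{ij}(L_{ii}+L_{jj})$. It vanishes because $w_iL_{ij}$ is antisymmetric in $i\ne j$. Hence

$$H=\sum_iw_i^{-1}\partial_i^2+V$$

for a function $V$, which we do not need to compute. Also $H(\Psi)=0$, since $L(e\Psi)=0$.

We have $Me=0$ by definition, and $e^*M=0$ because $w_iM_{ij}$ is symmetric. Moreover $[H,x_i]=2L_{ii}$, and $(x_i-x_j)M_{ij}=2L_{ij}$ for $i\ne j$. Therefore

$$Ge=eH,\qquad e^*G=He^*,\qquad [G,X]=2L. \tag{5}$$

**Step 3. The Lax equation.** Let $K=[G,L]$. By (5), $GJ=eHe^*=JG$. So (4) and the Jacobi identity give

$$0=[G,[L,X]]=[K,X]+[L,2L]=[K,X].$$

Thus $K_{ij}x_j=x_iK_{ij}$. For $i\ne j$, comparing principal symbols forces $K_{ij}=0$.

Each diagonal entry

$$K_{ii}=[V-M_{ii},L_{ii}]+\sum_{j\ne i}(L_{ij}M_{ji}-M_{ij}L_{ji}) \tag{6}$$

is multiplication by a function. So $K$ is a diagonal matrix of functions. But

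$$K(e\Psi)=G(L(e\Psi))-L(e\,H(\Psi))=0.$$

Hence $K=0$, which is the Lax equation.

**Step 4. Commutativity.** Consider the derivation $\delta=\frac12[G,\cdot\,]$ on matrices and the derivation $\delta_0=\frac12[H,\cdot\,]$ on scalar operators. By (5),

$$\delta_0(e^*Ye)=e^*(\delta Y)e\quad\text{for every matrix }Y. \tag{7}$$

Since $\delta X=L$ and $\delta L=0$, we have $\delta^rX^r=r!\,L^r$ and $\delta^{r+1}X^r=0$. So the functions $f_r=e^*X^re$ satisfy $\delta_0^rf_r=r!\,I_r$ and $\delta_0^{r+1}f_r=0$. Functions commute, so by the Leibniz rule

$$0=\delta_0^{r+s}[f_r,f_s]=\binom{r+s}{r}[\delta_0^rf_r,\delta_0^sf_s]=(r+s)!\,[I_r,I_s].$$

This proves (a).

**Step 5. Intertwining.** By (3), the operator $D$ satisfies the same relation as $L$ and $\widetilde L$:

$$[D,x]=1+k-kE.$$

Map $\bar\Lambda[x]$ to columns of functions by $\Phi(x^lf)=X^le\,\varphi(f)$. Then $\Phi x=X\Phi$, $\varphi E=e^*\Phi$ and $\Phi E=J\Phi$. Hence $Z=\Phi D-\widetilde L\Phi$ satisfies

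$$Zx-XZ=\Phi[D,x]-[\widetilde L,X]\Phi=0.$$

For $f\in\bar\Lambda$, formula (2) and the chain rule give

$$\widetilde L(\Phi f)_i=w_i^{-1}\partial_i\varphi(f)=\Phi(\partial f)_i=\Phi(Df)_i.$$

So $Z$ vanishes on $\bar\Lambda$, and therefore on every $x^lf$. On $\bar\Lambda$ we now have

$$\varphi ED^r=e^*\Phi D^r=e^*\widetilde L^re\,\varphi,$$

which is (b).

**Step 6. The operators at infinity.** By (a) and (b), any element $g=[\mathcal L^{(r)},\mathcal L^{(s)}]f$ is killed by every $\varphi_{N,0}$. Write $g$ as a polynomial in $p_1,\dots,p_d$ with coefficients in $\mathbb C[p_0]$. For $N\ge d$, the images of $p_1,\dots,p_d$ are algebraically independent. So each coefficient vanishes at $p_0=N$ for all large $N$, and $g=0$.

For $f\in\bar\Lambda$, the commutator $[D,f]$ is multiplication by $\partial f$, and $[E,f]=0$. Hence any $r+1$ successive commutators with elements of $\bar\Lambda$ kill $ED^r$. This proves (c).

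Finally, $Df=\sum_l(\partial p_l)\,\partial f/\partial p_l$ for $f\in\bar\Lambda$, so

$$\mathcal L^{(2)}=\sum_{j,l\ge1}E(\partial p_j\cdot\partial p_l)\frac{\partial^2}{\partial p_j\partial p_l}+\sum_{l\ge1}ED(\partial p_l)\frac{\partial}{\partial p_l}. \tag{8}$$

Substituting (3) gives (d). ∎

## 3. The other three cases

### Definitions

In the rational cases put

$$x=z,\qquad u(x,y)=\frac1{x-y},\qquad \bar x=-x.$$

In the trigonometric cases put

$$x=\exp z,\qquad u(x,y)=\frac{x+y}{2(x-y)},\qquad \bar x=x^{-1}.$$

A prime denotes $d/dz$, and now $\partial_i=\partial/\partial z_i$. Types B and BC have an additional parameter $q$, and type BC also has a parameter $p$. Put

$$c=2q-k,\qquad\beta(x)=p\,u(x,1)+c\,u(x,\bar x).$$

In rational type B set $p=0$. In type A set $p=c=0$, and omit all terms below that involve $\bar x$, $\tau$ or negative indices.

The data at infinity are as follows.

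| Case | Space | $E$, extended $\bar\Lambda$-linearly | $\partial p_l$ |
|---|---|---|---|
| rational B | $\bar\Lambda[x]$ | $x^{2l}\mapsto2p_l,\ \ x^{2l+1}\mapsto0$ | $2lx^{2l-1}$ |
| trigonometric A | $\bar\Lambda[x]$ | $x^l\mapsto p_l$ | $lx^l$ |
| trigonometric BC | $\bar\Lambda[x^{\pm1}]$ | $x^{\pm l}\mapsto p_l$ | $l(x^l-x^{-l})$ |

For $f\in\bar\Lambda$ and a monomial $g(x)$, define

$$D(gf)=g\,\partial f+\Big((1+k)g'-kE_y\big[u(x,y)(g(x)-g(y))\big]-\beta(x)\big(g(x)-g(\bar x)\big)\Big)f, \tag{9}$$

where $E_y$ is $E$ acting in the variable $y$. Expanding the difference quotients gives the Dunkl and Dunkl–Heckman operators at infinity of [SV15]. Put $\mathcal L^{(r)}=ED^r|_{\bar\Lambda}$. In rational type B, [SV15] uses $E/2$ in place of $E$, and in types B and BC it uses only even powers of $D$.

In types B and BC, matrices are indexed by $a,b\in\{\pm1,\dots,\pm N\}$, with

$$z_{-i}=-z_i,\qquad\partial_{-i}=-\partial_i,\qquad w_{-i}=w_i.$$

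As before, $e$ is the column of ones, $e^*=(w_a)$, $J=ee^*$ and $X=\operatorname{diag}(x_a)$. Define the constant matrices

$$\tau=(\delta_{a,-b}),\qquad R=1+k-kJ-(p+c)\tau.$$

Put $L_{aa}=w_a^{-1}\partial_a$, and for $a\ne b$ put

$$L_{ab}=kw_b\,u(x_a,x_b)+\delta_{a,-b}\,\beta(x_a),\qquad M_{ab}=2u(x_a,x_b)L_{ab}+2\gamma R_{ab}.$$

Here $\gamma=0$ in the rational cases and $\gamma=\frac14$ in the trigonometric cases. The diagonal of $M$ is fixed by $Me=0$. These $L$ are the Moser matrices of [SV15]; the entries $L_{i,-i}$ are put in the form used there in (12).

Let $I_r=e^*L^re$. Put $H=I_2$ in type A, and $H=\frac12I_2$ in types B and BC. Define the homomorphism $\varphi$ by $\varphi(Ex^l)=e^*X^le$.

We have $u(y,x)=u(\bar x,\bar y)=-u(x,y)$ and $\beta(\bar x)=-\beta(x)$. Hence, off the diagonal, $w_aL_{ab}$ is antisymmetric and $w_aM_{ab}$ is symmetric. Also $\tau$ anticommutes with $L$, and commutes with $M$ and $R$.

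The one-form $\omega=\sum_{i=1}^N\sum_{b\ne i}w_iL_{ib}\,dz_i$ is closed. Indeed, it is a sum of one-forms each of which involves only one of the variables $z_i-z_j$, $z_i+z_j$, $z_i$. Choose a local function $\Psi$ with $d\log\Psi=-\omega$. Then $L(e\Psi)=0$: the positive rows vanish by construction, and the negative rows because $\tau L=-L\tau$. Define $\widetilde L$ and $\widetilde I_r$ as before, so that (2) still holds.

**Theorem 2.** *Statements (a), (b), (c) of Theorem 1 and formula (8) hold in rational type B and in trigonometric types A and BC.*

### Proof in rational type B

Here $(x-y)u(x,y)=1$ and $(x-\bar x)\beta(x)=c$. So Step 1 gives $[L,X]=R$. Step 2 is unchanged. The matrix $G$ commutes with $J$ and $\tau$, hence with $R$, so Steps 3 and 4 are unchanged too. This proves (a). Steps 5 and 6 are treated below for all three cases together.

### Proof in the trigonometric cases

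Here

$$(x-y)u(x,y)=\tfrac12(x+y),\qquad (x-\bar x)\beta(x)=\tfrac12(p+c)(x+\bar x)+p.$$

So Step 1 gives $[L,X]=\frac12(RX+XR)-p\tau$.

In Step 2 only $[G,X]$ changes. Its diagonal entries are $[H,x_a]=L_{aa}x_a+x_aL_{aa}$. Its other entries are

$$(x_a-x_b)M_{ab}=(x_a+x_b)L_{ab}+\tfrac12(x_a-x_b)R_{ab}.$$

With $L_\pm=L\pm\frac12R$, the two relations read

$$L_-X-XL_+=-p\tau,\qquad [G,X]=L_-X+XL_+. \tag{10}$$

**Step 3.** Apply $[G,\cdot\,]$ to the first relation. Since $G$ commutes with $R$ and $\tau$, we have $[G,L_\pm]=K$. Using the second relation and then the first, we get

$$[K,X]=XL_+^2-L_-^2X=p\,(L_-\tau+\tau L_+)=0.$$

The rest of Step 3 gives $K=0$. By (7), $[H,I_r]=0$ for all $r$.

**Step 4** is replaced by the following argument. Put $t_i=x_i/x_{i+1}$ for $i<N$, and $t_N=x_N$. The off-diagonal entries of $L$ are linear combinations of fractions $(1+y)/(1-y)$, with $y$ a nonconstant monomial in the $t_i$. So every operator in the algebra generated by the entries of $L$ has a unique expansion

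$$\sum_\lambda x^\lambda a_\lambda(\partial).$$

Here the $x^\lambda$ are monomials in the $t_i$, and the $a_\lambda$ are polynomials in $\partial_1,\dots,\partial_N$. Products are computed by $a(\partial)x^\lambda=x^\lambda a(\partial+\lambda)$.

The terms with $\lambda=0$ commute with each other, so $Q=[I_r,I_s]$ has no such term. Suppose $Q\ne0$, and let $x^\lambda a_\lambda(\partial)$ be a nonzero term of least total degree in $t$. Put $h(\xi)=\sum_i\xi_i^2/w_i$. The $x^\lambda$-term of $[H,Q]$ is

$$x^\lambda\big(h(\partial+\lambda)-h(\partial)\big)a_\lambda(\partial).$$

This is nonzero because $\lambda\ne0$. But $H$ commutes with $I_r$ and $I_s$, hence with $Q$. So $Q=0$, which proves (a).

### Steps 5 and 6 in all three cases

Let $\tau$ also denote the $\bar\Lambda$-linear substitution $x\mapsto\bar x$. Then $\Phi\tau=\tau\Phi$. By (9),

$$[D,x]\,g=(1+k)x'g-kE_y\big[(x-y)u(x,y)g(y)\big]-(x-\bar x)\beta(x)\,g(\bar x).$$

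This is the formula found above for $[L,X]$, with $x$ and $E$ in place of $X$ and $J$. So Step 5 applies as written. In type BC, the relation $Zx=XZ$ also gives $Zx^{-1}=X^{-1}Z$, which covers negative powers of $x$.

Step 6 needs only two facts: $\varphi_{N,0}(p_0)$ takes distinct values for distinct $N$, and the images of $p_1,\dots,p_d$ are algebraically independent for $N\ge d$. The first holds because $\varphi_{N,0}(p_0)$ is $N$ or $2N$. For the second, the image of $p_l$ is the $l$-th power sum of the $x_i$ in type A, and of the $x_i^2$ in type B. In type BC it is the $l$-th power sum of the $x_i+x_i^{-1}$, plus a linear combination of lower ones. ∎

## 4. The Hamiltonians in explicit form

The proofs did not need the potential $V$. We now read it off from the Lax equation in all four cases, to identify $H$ with the deformed CMS operator in Schrödinger form.

Write $u(x_a,x_b)=\zeta(z_a-z_b)$, where $\zeta(z)=1/z$ or $\frac12\coth\frac z2$. Put $\wp=-\zeta'$, so that $\wp(z)=z^{-2}$ or $\frac14\sinh^{-2}\frac z2$. Then

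$$\zeta^2=\wp+\gamma,\qquad 2\zeta(z)\zeta(2z)=\wp(z)+2\gamma,\qquad \wp'=-2\zeta\wp. \tag{11}$$

Define $\mu_i=w_ip$ and $\nu_i$ by $2\nu_i+1=w_i(2q+1)$. These are the parameter relations of [SV04, SV15]. By (1), $L_{i,-i}=v_i(z_i)$, where

$$v_i(z)=w_i^{-1}\big(\mu_i\zeta(z)+2\nu_i\zeta(2z)\big). \tag{12}$$

By (11), $M_{ib}=2kw_b\wp(z_i-z_b)$ for $b\ne\pm i$, and $M_{i,-i}=-v_i'(z_i)$.

By (6) and the symmetries of $L$ and $M$, the equation $K_{ii}=0$ says

$$\partial_iV=\sum_{b\ne i}\big(2w_iL_{ib}M_{bi}-\partial_i(M_{ib})\big).$$

For $b\ne-i$, the summand is

$$-2kw_b(1+kw_i^2)\,\wp'(z_i-z_b)=-2k(k+1)w_iw_b\,\wp'(z_i-z_b).$$

For $b=-i$ it is $(v_i'-w_iv_i^2)'$. Integrating and using (11), we obtain

$$\begin{aligned}H={}&\sum_iw_i^{-1}\partial_i^2-2k(k+1)\sum_{i<j}w_iw_j\big(\wp(z_i-z_j)+\wp(z_i+z_j)\big)\\&-\sum_iw_i^{-1}\big(\mu_i(\mu_i+2\nu_i+1)\wp(z_i)+4\nu_i(\nu_i+1)\wp(2z_i)\big)+\text{const}.\end{aligned}$$

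In type A, the terms $\wp(z_i+z_j)$ and the last sum are absent. In the rational cases the constant is zero by homogeneity. Up to that constant, an overall factor and a rescaling of $z$, these are the deformed CMS operators [SV04, (4), (5)] and their rational limits.

At infinity, (8) and (9) give $\mathcal L^{(2)}$ explicitly in each case. By (b) and Step 6, it is the unique operator on $\bar\Lambda$ that specialises to the undeformed $\widetilde I_2$ for every $N$. For example, in rational type B,

$$\tfrac12\mathcal L^{(2)}=4\sum_{j,l\ge1}p_{j+l-1}\eta_j\eta_l+2\sum_{l\ge1}\Big(\big(2l(1+k)-2q-1\big)p_{l-1}-2k\sum_{j=0}^{l-1}p_jp_{l-1-j}\Big)\eta_l.$$

The 2013 preprint of [SV15] prints the first coefficient as 8. With the sum taken over ordered pairs, it is 4.
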